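\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}

\title[Boyd's conjectures for matrices]{Boyd's conjectures on limit points, for integer symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every limit point of the Salem numbers that come from
integer symmetric matrices is a Pisot number. We also prove that every
limit point of the Mahler measures of these matrices is the Mahler
measure of an integer polynomial, and that the smallest is
$1.3247\ldots$. This settles two conjectures of Boyd for integer
symmetric matrices. Both results extend to Hermitian matrices over
totally real and CM fields of bounded degree. Along the way we attach a
weight to every Salem number, and show that for each $m\ge2$ the limit
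points of the Salem numbers of weight at most $m$ are exactly the Pisot
numbers.
\end{abstract}
\maketitle

\section{Introduction}
An integer symmetric matrix $A$ determines a monic reciprocal polynomial
$R_A(z)=\det((1+z^2)I-zA)$, and with it a Mahler measure $M(A)$. Our
purpose is to find where the numbers $M(A)$ can accumulate. One has
$M(A)=1$ precisely when all eigenvalues of $A$ lie in $[-2,2]$. Such
matrices are called \emph{cyclotomic}, and were classified by McKee and
Smyth \cite{MS2}.

A real algebraic integer greater than $1$ is a \emph{Pisot number} if
its other conjugates lie in the open unit disc. It is a \emph{Salem
number} if they lie in the closed disc, with at least one on the unit
circle. Salem showed that the set $S$ of Pisot numbers is closed
\cite{S1}, and that each of its points is a limit of Salem numbers
\cite{S2}. Boyd \cite{B1} conjectured that the Salem numbers have no
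other limit points. He later conjectured \cite{B2} that the Mahler
measures of nonzero integer polynomials, in any number of variables, form
a closed set. The second conjecture would answer Lehmer's question, and
the first would answer it for Salem numbers.

In 2005 McKee and Smyth \cite{MS1} proved the first conjecture for the
Salem numbers that come from graphs. For a more general construction they
showed that certain natural limit points are Pisot numbers \cite{MS4}.
The second conjecture is known for polynomials that are sums of a bounded
number of monomials \cite{DS,Sm2}. Greaves \cite{G} proposed testing both
Lehmer's conjecture and Boyd's first conjecture on wider classes of
matrices. For Lehmer's conjecture this has been done over $\Z$
\cite{D,MS3} and over imaginary quadratic rings \cite{T,GT}; in
\cite{MS3} all integer symmetric matrices with $M(A)<1.3$ are found. To
our knowledge Boyd's conjectures have remained open even for signed
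graphs.

Here we prove the first conjecture for all Salem numbers of bounded
\emph{weight} (Theorem \ref{T-weight}), and deduce it for integer
symmetric matrices and for Hermitian matrices over number fields of
bounded degree (Theorem \ref{T-Salem}). We then show that the limit
points of the Mahler measures of these matrices are again Mahler measures
(Theorem \ref{T-Mahler}), and find the smallest one (Theorem
\ref{T-least}). We do not prove the unrestricted conjectures: our
arguments need the bound on the weight, or on the degree of the field.

We use interlacing as in \cite{MS2}. There, interlacing passes
an eigenvalue bound down to submatrices, and each vertex is represented
by a vector of bounded length. These vectors have integer dot products,
and this makes them rigid. It is also remarked in \cite{MS2} that
Chebyshev polynomials carry cyclotomic matrices to cyclotomic matrices.
Our argument has similar features, for matrices that are not cyclotomic. The dot
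products of a vertex with its Chebyshev images are the moments of a
measure of bounded mass, and their integrality survives in the limit. In
place of the classification of line systems we use a rationality theorem
of Salem and Cantor \cite{S2,C}. Compactness arguments of this kind go
back to \cite{S1}. The extra step, Proposition \ref{P:rescale}, rescales
the measures in a way that prevents the limit from having a conjugate on
the unit circle.

Throughout, a complex number is \emph{outer} if its modulus exceeds $1$.
The Mahler measure $M(P)$ of a monic polynomial is the product of the
moduli of its outer roots, with multiplicity. Limit points are finite.

\section{Matrices over number fields, and interlacing}
Let $K$ be a totally real number field, with embeddings
$\sigma_1,\dots,\sigma_d$. A \emph{$K$-matrix} on $n$ vertices is a block
diagonal matrix $A=A_1\oplus\dots\oplus A_d$ of $n\times n$ complex
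Hermitian blocks, with the following property. For each set of vertices,
the corresponding principal minors of $A_1,\dots,A_d$ are
$\sigma_1(a),\dots,\sigma_d(a)$ for some algebraic integer $a\in K$. We
call $d$ the \emph{degree} of $A$.

The matrices of degree $1$ are the Hermitian matrices with integer
principal minors. They include integer symmetric matrices, Hermitian
matrices over imaginary quadratic integer rings, and the symmetrizations
of symmetrizable integer matrices. A Hermitian matrix over the integers
of $K$, or of a CM field with real subfield $K$, gives a $K$-matrix when
taken together with its conjugates.

The polynomial $R_A(z)=\det((1+z^2)I-zA)$ is monic and reciprocal, with
integer coefficients, and we put $M(A)=M(R_A)$. Each eigenvalue $\lambda$
of $A$ contributes the two roots of $z^2-\lambda z+1$. One of these is
outer exactly when $|\lambda|>2$, and it is then real. We keep the name
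\emph{cyclotomic} for the case where there are no outer roots. Deleting a
set $X$ of vertices from every block gives a $K$-matrix $A-X$, which we
call a \emph{submatrix} of $A$. Cauchy's interlacing theorem, applied to
each block, gives the following.

\begin{lemma}[Interlacing]\label{L:interlacing}
Deleting one vertex from a matrix of degree $d$ does not increase its
spectral radius or its Mahler measure. It lowers the number of outer
roots, counted with multiplicity, by at most $2d$.
\end{lemma}

A Salem number $\tau$ \emph{comes from} $A$ if $\tau+1/\tau$ is the only
eigenvalue of $A$ outside $[-2,2]$; we allow it to be a repeated
eigenvalue. The graph Salem numbers of \cite{MS1} all come from integer
symmetric matrices: take the adjacency matrix $A$, or $A^2-2I$ if the
graph is bipartite.

\section{Integral measures and weight}
Call a compactly supported complex measure $\mu$ on $\C$ \emph{integral}
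if its moments $\int z^k\,d\mu$ $(k\ge0)$ are all rational integers. Write
$\|\mu\|$ for its total variation. An \emph{atom} is a point of nonzero
mass. Integrality is preserved when $\mu$ is multiplied by a polynomial
in $\Z[z]$, and when it is pushed forward by a map $z\mapsto z^k$.

If $R,Q\in\Z[z]$, with $R$ monic and without repeated roots, then
\begin{equation}\label{E:Euler}
\mu_{Q,R}=\sum_{R(\beta)=0}\frac{Q(\beta)}{R'(\beta)}\,\delta_\beta
\end{equation}
is integral. Indeed, by Lagrange interpolation its $k$th moment is the
coefficient of $z^{\deg R-1}$ in the remainder of $z^kQ$ modulo $R$.

The \emph{weight} $w(\tau)$ of a Salem number $\tau$ is the infimum of
$\|\mu\|$ over all finitely supported integral measures whose only outer
atom is $\tau$. Taking $Q=1$ and $R$ the minimal polynomial of $\tau$
shows that every Salem number has finite weight.

\section{Main results}

\begin{theorem}[{``Salem, bounded weight''}]\label{T-weight}
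Let $m\ge2$. The set of limit points of the Salem numbers of weight at
most $m$ is exactly the set $S$ of Pisot numbers.
\end{theorem}

Let $T_d$ be the set of Salem numbers that come from matrices of degree
at most $d$, and let $\mathcal M_d$ be the set of Mahler measures of all
matrices of degree at most $d$. The field $K$ may vary in both
definitions.

\begin{theorem}[{``Salem, matrices''}]\label{T-Salem}
For each $d$, every limit point of $T_d$ is a Pisot number, and
$T_d\cup S$ is closed.
\end{theorem}

Every Salem number $\tau$ comes from a one-vertex matrix over
$\Q(\tau+1/\tau)$. So Boyd's first conjecture is Theorem \ref{T-Salem}
with the bound on the degree removed.

\begin{theorem}[{``Mahler measure, matrices''}]\label{T-Mahler}
Every limit point of $\mathcal M_d$ equals $M(g)$ for some monic
$g\in\Z[z]$ such that
\begin{enumerate}
\item[(i)] all outer roots of $g$ are real;
\item[(ii)] some irreducible factor of $g$ has an outer root, and has no
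root on the unit circle.
\end{enumerate}
In particular, the closure of $\mathcal M_d$ consists of Mahler measures
of integer polynomials. It is countable and nowhere dense.
\end{theorem}

Let $\theta_0=1.3247\ldots$ be the real root of $z^3-z-1$.

\begin{theorem}[{``Mahler measure, least limit point''}]\label{T-least}
The smallest limit point of $\mathcal M_d$ is $\theta_0$, for every $d$.
The same is true of the set of Mahler measures of integer symmetric
matrices. So, for $c<\theta_0$, only finitely many of these Mahler
measures are less than $c$.
\end{theorem}

\section{Representation of vertices by measures}
Let $C_k\in\Z[x]$ be the Chebyshev polynomial with
$C_k(z+1/z)=z^k+z^{-k}$.

\begin{lemma}\label{L:vertex}
Let $A$ be a matrix of degree $d$. To each vertex $v$ one can attach a
positive integral measure $\mu_v$ of total mass $2d$, supported on the
roots of $R_A$. Each root of $R_A$ is an atom of $\mu_v$ for some $v$.
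\end{lemma}

\begin{proof}
Let ${\bf e}_v$ be the standard basis vector belonging to $v$. Let
$p_{j,\lambda}$ be the squared length of its projection onto the
$\lambda$-eigenspace of $A_j$, and put
\[
\mu_v=\sum_{j=1}^d\sum_\lambda p_{j,\lambda}\,
(\delta_{\beta}+\delta_{1/\beta}),\qquad\text{where }\beta+1/\beta=\lambda.
\]
This has mass $2d$. The last claim of the Lemma holds because every
eigenvector has a nonzero coordinate. The $k$th moment of $\mu_v$ is
$\sum_j{\bf e}_v\cdot C_k(A_j){\bf e}_v$. By Cramer's rule,
\[
\sum_{k\ge0}({\bf e}_v\cdot A_j^k{\bf e}_v)\,x^{-k-1}
=\frac{\det(xI-(A_j-v))}{\det(xI-A_j)}\,.
\]
The numerator and denominator are monic, and their coefficients are, up
to sign, sums of principal minors. Hence
${\bf e}_v\cdot A_j^k{\bf e}_v=\sigma_j(a_k)$ for an algebraic integer
$a_k\in K$ that does not depend on $j$. Summing over $j$ gives a rational
integer.
\end{proof}

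\section{Limits of integral measures}
This section contains the analysis that we need. We first describe the
atoms of a single integral measure, and then study sequences of such
measures.

\subsection{Rationality}
A meromorphic function on the open unit disc has \emph{bounded type} if
it is a quotient of two bounded holomorphic functions. Such functions
form a field, which contains the rational functions. It also contains
every holomorphic $H$ with $\operatorname{Re}H\ge0$, since $H/(1+H)$ and
$1/(1+H)$ are bounded.

We quote Cantor's theorem \cite{C}, which extends a result of Salem
\cite{S2}, together with Fatou's lemma on rational power series. Both may
be found in \cite[Chapter 1]{BDGPS}.

\begin{lemma}[Cantor, Fatou]\label{L:Cantor}
A function of bounded type that is holomorphic at $0$, with integer
Taylor coefficients there, is rational. It can be written as $U/V$, with
$U,V\in\Z[z]$ coprime and $V(0)=1$.
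\end{lemma}

The next Lemma is a variant of Salem's characterization \cite{S2} of
Pisot and Salem numbers.

\begin{lemma}\label{L:atoms}
Let $\mu$ be an integral measure supported on the union of the closed
unit disc and a finite set. Then the atoms of $\mu$ of modulus at least
$1$ are exactly the roots of modulus at least $1$ of some monic integer
polynomial.
\end{lemma}

\begin{proof}
The function $F(z)=\int(1-\beta z)^{-1}d\mu(\beta)$ is meromorphic on the
open unit disc, and its Taylor coefficients are the moments of $\mu$. The
outer atoms contribute a rational function. The rest of $\mu$ is a linear
combination of four positive measures on the closed disc, and each of
these contributes a function with nonnegative real part. So $F$ has
bounded type, and $F=U/V$ as in Lemma \ref{L:Cantor}.

Let $|\gamma|\ge1$. For $|\beta|\le1$ and $0<t<1$ we have
$|(1-t)/(1-t\beta/\gamma)|\le1$. Dominated convergence therefore gives
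\[
\lim_{t\to1^-}(1-t)F(t/\gamma)=\mu(\{\gamma\})\,.
\]
Thus $\gamma$ is an atom if and only if $1/\gamma$ is a pole of $U/V$.
The required polynomial is $z^{\deg V}V(1/z)$.
\end{proof}

\subsection{Rescaling}
In a sequence of integral measures an outer atom may lose its mass, or
drift to the unit circle. Lemma \ref{L:atoms} then says nothing about its
limit. We repair the first defect by multiplying by a power of $z$, and
the second by pushing forward by a power of $z$.

\begin{proposition}\label{P:rescale}
Fix $m$, $r$, $B>1$ and $g\in\Z[z]$. Let $\mu_1,\mu_2,\dots$ be finitely
supported integral measures with $\|\mu_n\|\le m$. Suppose that
\begin{itemize}
\item each $\mu_n$ has at most $r$ outer atoms, all real, of positive
mass and of modulus at most $B$;
\item each $\mu_n$ has an outer atom that is not a root of $g$.
\end{itemize}
Let $E$ be the set of all subsequential limits of sequences $(\beta_n)$
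with $\beta_n$ an outer atom of $\mu_n$. Then $E$ contains an outer
algebraic integer $\beta$ such that
\begin{enumerate}
\item[(i)] every outer conjugate of $\beta$ lies in $E$;
\item[(ii)] no conjugate of $\beta$ on the unit circle is a root of $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
We pass to subsequences freely. The measures $g^2\mu_n$ are integral,
with total variation at most some constant $m'$. We may suppose that each
has the same number of outer atoms $\beta_{n,i}$, and that these converge
for each $i$. There is at least one of them, and their masses $a_{n,i}$
are positive. Put $\ell_{n,i}=\log|\beta_{n,i}|$, so that
$0<\ell_{n,i}\le\log B$.

\medskip\noindent\emph{Choosing a dominant atom.} For $t\ge0$ define
\[
f_n(t)=\max_i\,(\log a_{n,i}+t\ell_{n,i})\,.
\]
This function is piecewise linear, strictly increasing and unbounded. Its
graph has fewer than $r$ corners, and $f_n(0)\le\log m'$. We may suppose
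that the number of corners is constant, and that the height of each
corner either stays bounded above or tends to $+\infty$. Hence there are
a constant $h>\log m'$ and numbers $H_n\to\infty$ such that no corner has
height in $[h,H_n]$. After relabelling, the maximum defining $f_n(t)$ is
attained at $i=1$ whenever $h\le f_n(t)\le H_n$.

Let $N_n$ be the least even integer with $f_n(N_n)\ge h$. Then
$f_n(N_n)\le h+2\log B$. Put
\[
\nu_n=z^{N_n}g^2\mu_n\,.
\]
This is an integral measure, and its outer atoms $\beta_{n,i}$ have
positive masses $b_{n,i}=a_{n,i}e^{N_n\ell_{n,i}}$. For large $n$ we have
$e^h\le b_{n,1}\le e^hB^2$, and
\begin{equation}\label{E:dominate}
b_{n,i}\,e^{t\ell_{n,i}}\le b_{n,1}\,e^{t\ell_{n,1}}
\qquad\text{whenever}\quad 0\le t\ell_{n,1}\le H_n-h-2\log B\,.
\end{equation}
Taking $t=0$ bounds all the $b_{n,i}$. On the closed unit disc we have
$|\nu_n|\le|g|^2|\mu_n|$. So $\|\nu_n\|$ is bounded.

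\medskip\noindent\emph{The dominant atom does not tend to the circle.}
Suppose that $\ell_{n,1}\to0$. Choose even positive integers $k_n$ with
$k_n\ell_{n,1}\to\log(3/2)$, and push $\nu_n$ forward by
$z\mapsto z^{k_n}$. The resulting measures are integral. The part on the
closed disc stays there, with bounded total variation. The mass $b_{n,i}$
moves to $\gamma_{n,i}=e^{k_n\ell_{n,i}}$, and $\gamma_{n,1}\to3/2$.

We may suppose that each $\gamma_{n,i}$ converges in $[1,\infty]$. If
$\gamma_{n,i}\to\infty$, then for fixed $j\ge0$ and large $n$ we can take
$t=(j+1)k_n$ in (\ref{E:dominate}), and obtain
\[
b_{n,i}\gamma_{n,i}^{\,j}\le b_{n,1}\gamma_{n,1}^{\,j+1}/\gamma_{n,i}\longrightarrow0\,.
\]
Discarding all such atoms therefore changes each moment by an amount that
tends to $0$. What remains has bounded support and bounded total
variation, so it has a weak-$*$ limit along a subsequence. The moments of
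this limit are limits of integers, so it is integral. It is the sum of a
measure on the closed disc and finitely many nonnegative point masses,
and its mass at $3/2$ is at least $e^h$. As $3/2$ is not an algebraic
integer, this contradicts Lemma \ref{L:atoms}.

\medskip\noindent\emph{Conjugates of the limit.} It follows that
$\beta=\lim\beta_{n,1}$ is outer. Let $\nu$ be a weak-$*$ limit of the
$\nu_n$. It is integral, and is the sum of a measure on the closed disc
and nonnegative masses at the points $\lim\beta_{n,i}\in E$. Its mass at
$\beta$ is at least $e^h$. By Lemma \ref{L:atoms}, $\beta$ is an
algebraic integer, and each of its conjugates of modulus at least $1$ is
an atom of $\nu$. This proves (i).

Suppose that a conjugate $\zeta$ of $\beta$ has $|\zeta|=1$ and
$g(\zeta)=0$. Then $\zeta\ne\pm1$, so a small open disc $\Delta$ about
$\zeta$ misses the real line, and contains no outer atom of any $\nu_n$.
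Hence
\[
|\nu(\{\zeta\})|\le|\nu|(\Delta)\le\liminf_n|\nu_n|(\Delta)
\le m\sup_{\Delta}|g|^2\,.
\]
The right-hand side tends to $0$ as $\Delta$ shrinks. So $\zeta$ is not
an atom of $\nu$, a contradiction. This proves (ii).
\end{proof}

\section{Salem numbers}
We now prove Theorem \ref{T-weight}, one inclusion at a time, and then
deduce Theorem \ref{T-Salem}.

\subsection{Every limit point is a Pisot number}
Let $\tau_n\to\tau$, where the $\tau_n\ne\tau$ are Salem numbers of
weight at most $m$. Choose finitely supported integral measures $\mu_n$
with $\|\mu_n\|\le m+1$ and with $\tau_n$ as their only outer atom. The
mass at $\tau_n$ is $\lim_k\tau_n^{-k}\int z^kd\mu_n$, so it is real.
Replacing $\mu_n$ by $-\mu_n$ if necessary, we may take it to be
positive.

Apply Proposition \ref{P:rescale} with $g=1$. Here $E=\{\tau\}$, so
$\tau$ is an algebraic integer greater than $1$ with no other outer
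conjugate. In particular, no $\tau_n$ is a root of the minimal polynomial
of $\tau$. We may therefore apply the Proposition again, with this
minimal polynomial as $g$. It shows that $\tau$ has no conjugate on the
unit circle. So $\tau$ is a Pisot number.

\subsection{Every Pisot number is a limit point}
The sequences that we use are Salem's \cite{S2}; our task is to bound
their weights. Let $\theta$ be a Pisot number with minimal polynomial $P$
of degree $D$, and put $P^*(z)=z^DP(1/z)$. Define monic reciprocal
polynomials
\[
R_n=\begin{cases}z^nP+P^*&\text{if }P^*(\theta)\ne0,\\
(z^{2n}+1)P+z^{n+1}&\text{if }P^*(\theta)=0.\end{cases}
\]
In the second case $P=P^*=z^2-az+1$ for an integer $a\ge3$.

In both cases $R_n\to P^*$ locally uniformly on the open unit disc, and
$R_n(\theta)\ne0$. By Hurwitz's theorem, for large $n$ the polynomial
$R_n$ has simple real roots $\tau_n^{\pm1}$, with $\tau_n\to\theta$ and
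$\tau_n\ne\theta$. Moreover
\begin{equation}\label{E:derivative}
R_n'(1/\tau_n)\to (P^*)'(1/\theta)\ne0,\qquad
|R_n'(\tau_n)|=\tau_n^{\deg R_n-2}\,|R_n'(1/\tau_n)|\to\infty\,.
\end{equation}

In the first case, $z^nP/P^*$ maps the unit circle to itself with winding
number $n+D-2$. So it takes the value $-1$ at $n+D-2$ or more points, and
these account for all the other roots of $R_n$. At such a root $\beta$,
\[
\beta R_n'(\beta)=-P^*(\beta)\left(n+\frac{\beta P'(\beta)}{P(\beta)}
-\frac{\beta (P^*)'(\beta)}{P^*(\beta)}\right)=-P^*(\beta)\,(n+O(1))\,.
\]
The measure $\mu_{P^*,R_n}$ of (\ref{E:Euler}) therefore has total
variation $1+o(1)$ on the circle. Its masses at $\tau_n^{\pm1}$ tend to
$0$, by (\ref{E:derivative}) and the fact that $P^*(1/\theta)=0$. Its
mass at $\tau_n$ is nonzero for large $n$, since $P^*(\theta)\ne0$.

In the second case,
\[
e^{-i(n+1)t}R_n(e^{it})=2(2\cos t-a)\cos nt+1\,.
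\]
This alternates in sign at the points $t=\pi j/n$, so the other $2n$
roots of $R_n$ are simple and lie on the circle. At each of them
$|\cos nt|\le1/2$, and differentiating gives $|R_n'|\ge\sqrt3\,n-2$.
Together with (\ref{E:derivative}), this shows that
\[
\limsup_n\|\mu_{1,R_n}\|\le\frac2{\sqrt3}+\frac1{\sqrt{a^2-4}}<2\,.
\]

In either case the minimal polynomial of $\tau_n$ has constant term
$\pm1$, so it has $1/\tau_n$ as a root. Hence $\tau_n$ is a Salem number
unless $\tau_n+1/\tau_n\in\Z$. That happens for only finitely many $n$,
as $\tau_n\to\theta$ and $\tau_n\ne\theta$. So, for large $n$, $\tau_n$
is a Salem number of weight less than $2$.

This completes the proof of Theorem \ref{T-weight}.

\subsection{Salem numbers from matrices}
If $\tau$ comes from a matrix of degree at most $d$, then by Lemma
\ref{L:vertex} some $\mu_v$ has $\tau$ as its only outer atom. So
$w(\tau)\le2d$. Theorem \ref{T-Salem} now follows from Theorem
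\ref{T-weight} and the fact that $S$ is closed \cite{S1}.

\section{Mahler measures}
To prove Theorem \ref{T-Mahler}, we first show that a matrix of bounded
Mahler measure becomes cyclotomic when a bounded number of vertices are
deleted. We then take a limit of the Schur complements on these vertices,
which produces the polynomial $g$. All matrices in this section have
degree at most $d$.

\subsection{Excluded submatrices}
A matrix is \emph{minimal noncyclotomic} if it is not cyclotomic, but all
its proper submatrices are. For integer symmetric matrices these are
listed in \cite{MS3}. We need only the following qualitative statement.

\begin{lemma}\label{L:minimal}
There is an $\varepsilon>0$, depending only on $d$, such that every
minimal noncyclotomic matrix has spectral radius at least $2+\varepsilon$
and has at most $2+4/\varepsilon$ vertices.
\end{lemma}

\begin{proof}
By Lemma \ref{L:interlacing}, such a matrix has at most $2d$ outer roots.
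Suppose that a sequence of them had spectral radii tending to $2$. From
each, choose a measure $\mu_v$ that has an outer atom. Proposition
\ref{P:rescale} applies with $g=1$, and yet $E\subseteq\{1,-1\}$. This
contradiction shows that $\varepsilon$ exists.

Now let $A$ be minimal noncyclotomic, with $n\ge2$ vertices. Some block
$A_j=(a_{vw})$ has a unit eigenvector ${\bf x}$ whose eigenvalue $\lambda$
satisfies $|\lambda|\ge2+\varepsilon$. By symmetry we may take
$\lambda>0$. For a vertex $v$, put ${\bf y}={\bf x}-x_v{\bf e}_v$. Since
$A-v$ is cyclotomic,
\[
(\lambda-2)(1-|x_v|^2)\le{\bf y}^*(\lambda I-A_j){\bf y}
=(\lambda-a_{vv})|x_v|^2\le(\lambda+2)|x_v|^2\,.
\]
Summing over $v$ gives $(\lambda-2)(n-1)\le\lambda+2$. Hence
$n\le2+4/\varepsilon$.
\end{proof}

\subsection{Removing a bounded set of vertices}
\begin{lemma}\label{L:remove}
For each $B>1$ there is an $s_0$ such that every matrix $A$ with
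$M(A)\le B$ has a set $X$ of at most $s_0$ vertices for which $A-X$ is
cyclotomic.
\end{lemma}

\begin{proof}
The spectral radius of $A$ is at most $\rho=B+1/B$, so each row of $A$
has squared length at most $\rho^2$. For $v\ne w$, the squared moduli of
the $(v,w)$ entries of the blocks are the conjugates of an algebraic
integer, as one sees from the $1\times1$ and $2\times2$ principal minors.
So either they all vanish, or their mean is at least $1$. In the latter
case we call $v$ and $w$ \emph{adjacent}. Each vertex then has at most
$\rho^2$ neighbours.

Take a maximal family of minimal noncyclotomic submatrices that are
pairwise disjoint, with no adjacencies between them. Suppose that it has
$k$ members. Their union is a submatrix whose Mahler measure is the
product of theirs. By Lemmas \ref{L:interlacing} and \ref{L:minimal} we
get $c^k\le B$, where $c>1$ satisfies $c+1/c=2+\varepsilon$. So $k$ is
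bounded.

Let $X$ consist of the vertices of these submatrices and all their
neighbours. Then $|X|\le k(2+4/\varepsilon)(1+\rho^2)$. If $A-X$ were not
cyclotomic, it would contain a minimal noncyclotomic submatrix, which
could be added to the family.
\end{proof}

\subsection{The limit polynomial}
Let $A^{(n)}$ be matrices whose Mahler measures are distinct and converge
to $M$. Let $B>1$ bound these measures, put $\rho=B+1/B$, and choose sets
$X_n$ as in Lemma \ref{L:remove}. Passing to a subsequence, we may
suppose that the matrices all have the same degree, and that $|X_n|=s$ is
constant. Each $R_{A^{(n)}}$ has at most $2ds$ outer roots, all real and
of modulus at most $B$. We may suppose that their number is constant and
that they converge. Put
\[
\Phi_n(z)=R_{A^{(n)}}(z)\big/R_{A^{(n)}-X_n}(z)\,.
\]
The denominator has all its roots on the unit circle, and both
polynomials have constant term $1$. So $\Phi_n$ is holomorphic on the
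open disc, with integer Taylor coefficients and $\Phi_n(0)=1$. Its zeros
in the disc are the reciprocals of the outer roots of $R_{A^{(n)}}$, with
the same multiplicities.

Write a block of $A^{(n)}$ as
$\left(\begin{smallmatrix}W&Y\\Y^*&Z\end{smallmatrix}\right)$, with $W$
indexed by $X_n$. Taking the Schur complement shows that $\Phi_n$ is the
product, over the blocks, of the $s\times s$ determinants
\begin{equation}\label{E:Schur}
\det\Bigl((1+z^2)I-zW-z^2\,Y\bigl((1+z^2)I-zZ\bigr)^{-1}Y^*\Bigr)\,.
\end{equation}
The entries of $W$, and the lengths of the rows of $Y$, are bounded by
$\rho$. The eigenvalues of $Z$ lie in $[-2,2]$. By the spectral theorem
and the Cauchy--Schwarz inequality, each entry of
$Y((1+z^2)I-zZ)^{-1}Y^*$ has the form
\begin{equation}\label{E:entry}
\int_{-2}^2\frac{d\kappa(\lambda)}{1-\lambda z+z^2}
\end{equation}
for a complex measure $\kappa$ with $\|\kappa\|\le\rho^2$.

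Along a subsequence the matrices $W$ converge, and all these measures
converge weak-$*$. Then $\Phi_n$ converges locally uniformly on the disc
to a holomorphic function $\Phi$. This is a polynomial in $z$ and in
finitely many functions of the form (\ref{E:entry}). For
$\lambda=\omega+\bar\omega$ with $|\omega|=1$, the function
\[
\frac{1-z^2}{1-\lambda z+z^2}=\frac1{1-\omega z}+\frac1{1-\bar\omega z}-1
\]
has positive real part on the disc. Hence every function (\ref{E:entry})
has bounded type, and so does $\Phi$. Also $\Phi$ has integer Taylor
coefficients, and $\Phi(0)=1$. By Lemma \ref{L:Cantor}, $\Phi=U/V$ with
$U,V\in\Z[z]$ coprime and $U(0)=V(0)=1$. Define
\[
g(z)=z^{\deg U}U(1/z)\,.
\]

This is a monic integer polynomial. By Hurwitz's theorem, its outer roots
are, with multiplicity, those limits of outer roots of $R_{A^{(n)}}$ that
are themselves outer. In particular they are real, which is (i). The
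remaining outer roots of $R_{A^{(n)}}$ are bounded in number and tend to
$\pm1$. Hence $M=M(g)$.

For (ii), note that only finitely many numbers are products of at most
$2ds$ moduli of roots of $g$. Since the $M(A^{(n)})$ are distinct, for
all large $n$ some outer root of $R_{A^{(n)}}$ is not a root of $g$. By
Lemma \ref{L:vertex} it is an atom of one of the measures $\mu_v$. Apply
Proposition \ref{P:rescale} to these measures and to $g$. The outer
number $\beta$ that it provides is a limit of outer roots, so it is a
root of $g$. All conjugates of $\beta$ are then roots of $g$, and so none
of them lies on the unit circle. The minimal polynomial of $\beta$ is the
factor required in (ii).

The closure of $\mathcal M_d$ thus consists of algebraic numbers. Being
closed and countable, it is nowhere dense. This completes the proof of
Theorem \ref{T-Mahler}.

\subsection{The smallest limit point}
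Let $M(g)$ be a limit point of $\mathcal M_d$, and let $g_1$ be a factor
of $g$ as in Theorem \ref{T-Mahler}(ii). Smyth's theorem \cite{Sm1} says
that a nonzero algebraic integer whose reciprocal is not one of its
conjugates has Mahler measure at least $\theta_0$. So $M(g_1)\ge\theta_0$
unless the set of roots of $g_1$ is closed under $\beta\mapsto1/\beta$.

In the remaining case the roots of $g_1$ are all real units, and none is
$\pm1$. The product of $\beta-1/\beta$ over these roots is then a nonzero
integer. So some outer root has $|\beta-1/\beta|\ge1$, whence
$M(g_1)\ge(1+\sqrt5)/2>\theta_0$. In both cases $M(g)\ge\theta_0$.

Conversely, take the tree with three arms, of lengths $1$, $2$ and $n$.
Its spectral radius $\lambda_n$ increases strictly to
$\theta_0^{1/2}+\theta_0^{-1/2}$ (Hoffman \cite{H}; see also \cite{MS1}).
The tree is bipartite, and deleting its branch vertex leaves three paths.
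So for large $n$ its only eigenvalues outside $[-2,2]$ are
$\pm\lambda_n$, and these are simple. The Mahler measures of these trees
therefore increase strictly to $\theta_0$.

This completes the proof of Theorem \ref{T-least}.

\section{Final remarks}
\subsection{Isometries of Lorentzian lattices}
Theorem \ref{T-weight} is not confined to Hermitian matrices. Let $L$ be
an integral lattice of signature $(1,n)$, and let $\gamma$ be an isometry
of $L$ with a Salem number $\tau$ as an eigenvalue. Suppose that some
${\bf v}\in L$ with ${\bf v}\cdot{\bf v}=1$ lies at hyperbolic distance
$r$ from the axis of $\gamma$. Then
\[
{\bf v}\cdot\gamma^k{\bf v}=\tfrac12(\cosh r)^2(\tau^k+\tau^{-k})
-\sum_{|\omega|=1}p_\omega\omega^k\,,
\]
where the $p_\omega$ are nonnegative and sum to $(\sinh r)^2$. So
$w(\tau)\le\cosh2r$. For bounded $r$ these Salem numbers accumulate only
at Pisot numbers, however $n$ and $L$ vary.

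\subsection{The full conjecture}
Suppose that a sequence of distinct Salem numbers converges to a limit
that is not a Pisot number. By Theorem \ref{T-weight}, their weights tend
to infinity. In particular, by (\ref{E:Euler}), their minimal polynomials
$P_n$ satisfy
\[
\sum_{P_n(\beta)=0}\frac1{|P_n'(\beta)|}\longrightarrow\infty\,.
\]
Boyd's first conjecture, and with it Lehmer's conjecture for Salem
numbers, would follow if the weight were bounded on every bounded set of
Salem numbers. We do not know whether this is so.

\end{document}
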